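# Namba forcing, the subcomplete forcing axiom, and Jensen's hull condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The forcing axiom for all stationary set preserving posets that keep the cofinality of $\omega_2$ uncountable does not imply the forcing axiom for Namba forcing. Hence neither do PFA, SubPFA or SCFA + ¬CH. A mixed support iteration shows that SCFA + ¬CH does not even imply the bounded Namba forcing axiom. We also prove that Jensen's hull condition is redundant up to forcing equivalence, so SCFA and SubPFA are equivalent to their $\infty$-versions. This settles two problems stated by Sakai and Switzer.

## 1. Introduction

$\mathrm{FA}(P)$ says that any $\aleph_1$ dense subsets of $P$ are met by a filter. $\mathrm{FA}^{++}(P)$ also requires the filter to interpret $\aleph_1$ given names for stationary subsets of $\omega_1$ as stationary sets. $\mathrm{BFA}(P)$ says that $H_{\omega_2}$ is $\Sigma_1$-elementary in the $H_{\omega_2}$ of every $P$-extension.

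A node of a tree $T\subseteq\omega_2^{<\omega}$ is *splitting* if it has $\aleph_2$ immediate successors. We write $\mathrm{Nm}$ for either standard form of Namba forcing, ordered by inclusion:

- the trees in which every node has a splitting extension;
- the trees with a stem from which on every node is splitting.

Our proofs cover both forms. The *normal* trees, in which each non-splitting node has exactly one immediate successor, are dense.

### Previous results

$\mathrm{FA}(\mathrm{Nm})$ follows from Martin's Maximum, MM [1], and from SCFA + CH [7]. Zapletal [15] showed that $\mathrm{BFA}(\mathrm{Nm})$ can fail under CH. König and Yoshinobu [9] showed, by an argument involving Namba forcing, that $\omega_2$-closed forcing can destroy MM. Fuchs and Switzer [4] removed the hull condition from Jensen's definitions, obtaining the $\infty$-subcomplete and $\infty$-subproper posets, and proved iteration theorems for them.

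Sakai and Switzer [10] proved that $\infty$-SubPFA does not imply MM, by adding a non-reflecting stationary set. They state three open problems.

1. Does SCFA imply $\mathrm{FA}(\mathrm{Nm})$ when CH fails?
2. Do Jensen's classes equal their $\infty$-versions up to forcing equivalence? Are the forcing axioms equivalent? (See also [4, Question 3.6].)
3. Is SCFA consistent with $2^{\aleph_0}\ge\aleph_3$?

### New results

Let $\Gamma$ be the class of posets that preserve stationary subsets of $\omega_1$ and force $\mathrm{cf}(\omega_2^V)>\omega$.

**Theorem A.** *Assume $\mathrm{MM}^{++}$ and $2^{\aleph_2}=\aleph_3$. There is an $\omega_2$-closed, $\aleph_3$-c.c. forcing extension in which $\mathrm{FA}^{++}(\Gamma)$ holds and $\mathrm{FA}(\mathrm{Nm})$ fails.*

The hypothesis holds in the standard model of $\mathrm{MM}^{++}$ built over a model of GCH with a supercompact cardinal. The extension has $2^{\aleph_0}=\aleph_2$, so there every $\infty$-subproper poset lies in $\Gamma$ [10, §2]. It therefore satisfies $\mathrm{PFA}^{++}$, $\infty\text{-SubPFA}^{++}$ and SCFA + ¬CH. This answers Problem 1 negatively. Unlike the model of [10], it also satisfies $\mathrm{MA}^+(\sigma\text{-closed})$ and the strong reflection principle, whose posets belong to $\Gamma$.

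The proof also shows that $\mathrm{FA}(\mathrm{Nm})+2^{\aleph_2}=\aleph_3$ refutes $\square_{\omega_2}$.

**Theorem B.** *Every $\infty$-subcomplete poset has the same generic extensions as some subcomplete poset. The same holds for $\infty$-subproper and subproper posets. Moreover, SCFA is equivalent to $\infty$-SCFA, and SubPFA is equivalent to $\infty$-SubPFA.*

This answers Problem 2 positively. For SCFA, Theorem A can be sharpened to the bounded axiom by a different construction.

**Theorem C.** *Assume CH and that there is a supercompact cardinal. There is a forcing extension satisfying $\infty$-SCFA and $\mathfrak d=2^{\aleph_0}=\aleph_2$ in which every real belongs to an extension of $V$ by one Cohen real. In this extension there is a Luzin set and $\mathrm{BFA}(\mathrm{Nm})$ fails.*

I do not solve Problem 3, which is still listed as open in [3]. Section 6 records an obstruction to a positive answer.

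## 2. Proof of Theorem A

We use the following standard fact (see the proof of [14, Theorem 2.53]).

**Fact 2.1.** Assume $\mathrm{FA}(P)$, let $\theta$ be large and regular, and let $x\in H_\theta$. There is $M\prec H_\theta$ of size $\aleph_1$ with $\omega_1\cup\{P,x\}\subseteq M$, and a filter on $P\cap M$ that meets every dense set in $M$. Under $\mathrm{FA}^{++}(P)$, the filter can also be chosen to interpret $\aleph_1$ given names for stationary subsets of $\omega_1$ as stationary sets.

### A consequence of the Namba forcing axiom

Say that $\rho:[\omega_3]^2\to\omega_2$ has *small fibres* if $|\{\eta<\xi:\rho(\eta,\xi)\le\nu\}|\le\aleph_1$ for all $\xi<\omega_3$ and $\nu<\omega_2$.

**Theorem 2.2.** *Assume $\mathrm{FA}(\mathrm{Nm})$ and $2^{\aleph_2}=\aleph_3$, and let $\rho$ have small fibres. Then there are $M\prec H_\theta$, containing $\rho$ and any prescribed parameter, and an uncountable $Z\subseteq M\cap\omega_3$, such that:*

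- *$|M|=\aleph_1$, $\omega_1\subseteq M$, and $\delta=M\cap\omega_2$ has cofinality $\omega$;*
- *for every uncountable $Z'\subseteq Z$, the values of $\rho$ on $[Z']^2$ are unbounded in $\delta$.*

*Proof.* List all pairs consisting of a normal tree and a countable ordinal as $(U_\xi,i_\xi)$, $\xi<\omega_3$. We recursively define clubs $C_\xi\subseteq\omega_2$ and normal trees $T_\xi\subseteq U_\xi$. Put
$$D_\xi=\{\gamma<\omega_2:\ \gamma\in C_\eta\text{ whenever }\eta<\xi\text{ and }\rho(\eta,\xi)<\gamma\}.$$
Since the fibres are small, this is a diagonal intersection of clubs. Let $C_\xi$ be the club of limit points $\gamma$ of $D_\xi$ such that, for each splitting node $t\in\gamma^{<\omega}$ of $U_\xi$, the set $\{\alpha<\gamma:t^\frown\alpha\in U_\xi\}$ is unbounded in $\gamma$.

Let $t$ be a splitting node of $U_\xi$, and let $\gamma\in C_\xi$ be above all entries of $t$. Put $\gamma'=\min(D_\xi\setminus(\gamma+1))$, and let $\alpha(t,\gamma)$ be the least $\alpha>\gamma'$ with $t^\frown\alpha\in U_\xi$. This ordinal lies below the next element of $C_\xi$ after $\gamma$. Obtain $T_\xi$ from $U_\xi$ by keeping, at each splitting node $t$, only the $\aleph_2$ successors $\alpha(t,\gamma)$.

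Suppose that $\eta<\xi$, that $t$ is splitting in $T_\xi$, that $t^\frown\alpha\in T_\xi$, and that $\rho(\eta,\xi)\le\max t$. We claim
$$\sup(C_\xi\cap\alpha)<\sup(C_\eta\cap\alpha).\tag{1}$$
Write $\alpha=\alpha(t,\gamma)$. The left side is $\gamma$. Since $\gamma'\in D_\xi$ and $\gamma'>\rho(\eta,\xi)$, we have $\gamma'\in C_\eta$. So the right side is at least $\gamma'$.

Take $M$ and a filter $F$ from Fact 2.1, with all these objects in $M$. The union $s$ of the stems in $F$ is a branch through every member of $F$, and it is cofinal in $\delta=M\cap\omega_2$. For each $i<\omega_1$ the set $\{T_\xi:i_\xi=i\}$ is dense. Hence $Z=\{\xi\in M:T_\xi\in F\}$ is uncountable.

Suppose that $\rho\le\nu<\delta$ on $[Z']^2$ for some uncountable $Z'\subseteq Z$. By normality, for each $\xi\in Z'$ there is $n$ such that $s{\restriction}n$ is splitting in $T_\xi$ and $\max(s{\restriction}n)\ge\nu$. One $n$ works for an infinite increasing sequence of such $\xi$. By (1), the corresponding ordinals $\sup(C_\xi\cap s(n))$ strictly decrease, a contradiction. ∎

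The use of the decreasing ordinals $\sup(C\cap\alpha)$ is borrowed from Shelah's club-guessing arguments.

**Corollary 2.3.** *$\mathrm{FA}(\mathrm{Nm})+2^{\aleph_2}=\aleph_3$ implies $\neg\square_{\omega_2}$.*

*Proof.* Let $\langle E_\xi\rangle$ be a $\square_{\omega_2}$-sequence. Todorčević's associated function $\rho$ [12, §7.3] has small fibres and satisfies:

- $\rho(\eta,\eta')\le\max\{\rho(\eta,\zeta),\rho(\eta',\zeta)\}$ for $\eta<\eta'<\zeta$;
- $\rho(\eta,\zeta')=\rho(\eta,\zeta)$ if $\eta<\zeta'$ and $\zeta'$ is a limit point of $E_\zeta$.

Take $M,\delta,Z$ as in Theorem 2.2, with the square sequence in $M$. By the first property and $\mathrm{cf}(\delta)=\omega$, we get a contradiction once we find $\zeta$ such that $Z\cap\zeta$ is uncountable and $\rho(\eta,\zeta)<\delta$ for all $\eta\in Z\cap\zeta$.

If some $\zeta\in M\cap\omega_3$ has $Z\cap\zeta$ uncountable, use it. Otherwise $\zeta=\sup(M\cap\omega_3)$ has cofinality $\omega_1$. Consider a common limit point $\zeta'<\zeta$ of $E_\zeta$ and $M\cap\omega_3$. If $\zeta'\notin M$, the least ordinal $\xi\in M$ above $\zeta'$ has cofinality $\omega_2$. Then $M\cap E_\xi$ consists of the first $\delta$ elements of $E_\xi$ and is cofinal in $\zeta'$, so $\mathrm{otp}(E_{\zeta'})=\delta$. This happens for at most one $\zeta'$. Thus $M$ contains unboundedly many limit points of $E_\zeta$, and the second property finishes the proof. ∎

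### Adding a counterexample

A condition in $\mathbb S$ is a tuple $p=(a,h,\rho,d)$ such that:

- $a\subseteq\omega_3$, $|a|\le\aleph_1$, $h<\omega_2$, and $\rho:[a]^2\to h$;
- $d(\delta,\xi)<\delta$ is defined for all $\xi\in a$ and all $\delta\le h$ of cofinality $\omega$;
- for such $\delta$, if $\rho(\eta,\xi)<\delta$ then $\rho(\eta,\xi)\le\max\{d(\delta,\eta),d(\delta,\xi)\}$.

Let $q\le p$ if each coordinate of $q$ extends that of $p$, and
$$\rho_q(\eta,\xi)\ge h_p\quad\text{whenever }\eta<\xi,\ \eta\in a_q\setminus a_p,\ \xi\in a_p.$$

**Lemma 2.4.**

(a) *Let $g\subseteq\mathbb S$ be directed, of size at most $\aleph_1$. If $h=\sup_{p\in g}h_p$ is attained or has cofinality $\omega_1$, then $g$ has a lower bound.*

(b) *$\mathbb S$ is $\omega_2$-closed.*

(c) *If $2^{\aleph_1}=\aleph_2$, then $\mathbb S$ is $\aleph_3$-c.c.*

*Proof.* (a) Take the coordinatewise union. No new values of $d$ are needed.

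(b) By (a), we need only consider a descending sequence whose heights have an unattained supremum $h$ of cofinality $\omega$. Pass to a cofinal subsequence $\langle p_n:n<\omega\rangle$ and take its union. Set $d(h,\xi)=h_{p_n}$ for the least $n$ with $\xi\in a_{p_n}$.

(c) By the $\Delta$-system lemma and counting, any $\aleph_3$ conditions include two conditions $p,q$ of the same height $h$ that agree on $r=a_p\cap a_q$ and satisfy $r<a_p\setminus r<a_q\setminus r$. Take their union, give it height $h+1$, and assign the value $h$ to every new pair. The result extends both. ∎

Any ordinal can be added to $a_p$: raise the height by one, give new pairs the value $h_p$, and set the new values of $d$ to $0$. By (b), heights can be made arbitrarily large. So the generic filter yields total functions $\rho$ and $d$.

The function $\rho$ has small fibres. Indeed, if $p$ is in the generic filter, $\xi\in a_p$ and $h_p>\nu$, then $\{\eta<\xi:\rho(\eta,\xi)\le\nu\}\subseteq a_p$.

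*Proof of Theorem A.* MM implies $2^{\aleph_1}=\aleph_2$. So $\mathbb S$ preserves cofinalities, and since $|\mathbb S|=\aleph_3$, it preserves $2^{\aleph_2}=\aleph_3$.

In the extension, suppose that $Z$ is uncountable, $\mathrm{cf}(\delta)=\omega$, and $\rho<\delta$ on $[Z]^2$. The function $d(\delta,\cdot)$ is bounded below $\delta$ on some uncountable $Z'\subseteq Z$. Then so is $\rho$ on $[Z']^2$. By Theorem 2.2, $\mathrm{FA}(\mathrm{Nm})$ fails.

Now suppose $p$ forces that $\dot Q\in\Gamma$, together with dense sets $\dot D_i$ and names $\dot S_i$ ($i<\omega_1$), is a counterexample to $\mathrm{FA}^{++}(\Gamma)$. The poset
$$(\mathbb S{\restriction}p)*\dot Q*\mathrm{Col}(\omega_1,\omega_2^V)$$
preserves stationary subsets of $\omega_1$ and forces $\mathrm{cf}(\omega_2^V)=\omega_1$. Apply Fact 2.1 to it, obtaining $M$ and a filter $F$ that interprets each $\dot S_i$ as a stationary set.

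The filter interprets a name in $M$ for an increasing cofinal map $\omega_1\to\omega_2^V$. Therefore $M\cap\omega_2$ has cofinality $\omega_1$. The first coordinates of $F$ form a directed set whose heights are cofinal in $M\cap\omega_2$. By Lemma 2.4(a), they have a lower bound $q\le p$.

The condition $q$ forces that the second coordinates of $F$ generate a filter on $\dot Q$ meeting every $\dot D_i$. That filter's interpretation of $\dot S_i$ includes the interpretation by $F$, which remains stationary. This contradicts the choice of $p$. ∎

## 3. Proof of Theorem B

We use the definitions of [4, 7, 10]. Write $L_\tau^A=(L_\tau[A],\in,A\cap L_\tau[A])$. A structure $\bar N$ of this form is *full* if there is $\gamma$ such that $L_\gamma(\bar N)\models\mathrm{ZFC}^-$ and every function in $L_\gamma(\bar N)$ from an element of $\bar N$ into $\bar N$ has its range in $\bar N$. As usual, $L_\gamma(\bar N)$ is built over the structure, including its predicate.

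A *setting for $(P,\theta)$*, where $P\in H_\theta$, is an elementary embedding $\sigma:\bar N\to N=L_\tau^A$ such that:

- $N\models\mathrm{ZFC}^-$, $\theta<\tau$ and $H_\theta\subseteq N$;
- $\bar N$ is countable, transitive and full;
- $P,\theta\in\operatorname{ran}\sigma$.

Bars denote preimages. The cardinal $\theta$ *verifies $\infty$-subcompleteness* of $P$ if the following holds for every setting, every $\bar s\in\bar N$, and every $\bar N$-generic $\bar G\subseteq\bar P$. Some condition forces that there is an elementary $\sigma':\bar N\to N$ that agrees with $\sigma$ on $\bar P,\bar\theta,\bar s$ and satisfies $\sigma'[\bar G]\subseteq G$.

For $\infty$-subproperness one is given $p\in P\cap\operatorname{ran}\sigma$ instead of $\bar G$. Some extension of $p$ must force that there is such a $\sigma'$ with $\sigma'(\bar p)=p$ and with $(\sigma')^{-1}[G]$ generic over $\bar N$.

Jensen's notions add the *hull condition*
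$$\mathrm{Hull}^N(\delta(P)\cup\operatorname{ran}\sigma')=\mathrm{Hull}^N(\delta(P)\cup\operatorname{ran}\sigma),$$
where $\delta(P)$ is the least size of a dense subset of $P$. A poset has one of these four properties if all sufficiently large $\theta$ verify it.

Let $P^\theta$ be the lottery sum of copies of $P$ indexed by $H_\theta$. It has the same generic extensions as $P$, and $\mathrm{FA}(P^\theta)$ implies $\mathrm{FA}(P)$. So Theorem B follows from the next result.

**Theorem 3.1.** *If a regular uncountable $\theta$ verifies that $P$ is $\infty$-subcomplete, then $P^\theta$ is subcomplete. The same holds for subproperness.*

The idea is to expand $\bar N$ by one function, chosen so that any embedding preserving it can be modified to satisfy the hull condition. The use of a possibly ill-founded liftup is modelled on Jensen's transfer lemma [7].

*Proof.* Put $H=H_\theta$, so that $\delta(P^\theta)=|H|$. Let $\sigma:\bar N\to N$ be a setting for $(P^\theta,\chi)$, where $\chi>|H|$. The objects $P,H,\theta$ are definable from $P^\theta$, and so is a bijection between $|H|$ and $H$ in $N$. Thus we may replace $\delta(P^\theta)$ by $H$ in the hull condition.

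Let $k:N_1\to N$ invert the transitive collapse of $\mathrm{Hull}^N(H\cup\operatorname{ran}\sigma)$, and put $\sigma_1=k^{-1}\circ\sigma$. Then $N_1$ has the form $L_{\tau_1}^{A_1}$, and $k$ fixes $H$ and its elements. Every element of $N_1$ is $\sigma_1(f)(y)$ for some $y\in H$ and some $f\in\bar N$ with domain $\bar H$.

**Step 1: the liftup.** Let $\bar M=L_\gamma(\bar N)$ witness fullness. Every subset of $\bar H$ in $\bar M$, and every function $\bar H\to\bar N$ in $\bar M$, belongs to $\bar N$.

Form the ultrapower $M_1$ whose elements are the classes $[f,y]$, where $f\in\bar M$ has domain $\bar H$ and $y\in H$. Membership is given by
$$[f,y]\in[g,z]\iff(y,z)\in\sigma_1(\{(u,v):f(u)\in g(v)\}),$$
and equality is defined in the same way. Łoś's theorem holds by collection and choice in $\bar M$. So we get an elementary $\tilde\sigma:\bar M\to M_1$.

The map $[f,y]\mapsto\sigma_1(f)(y)$ identifies $\tilde\sigma(\bar N)$ with $N_1$. Thus $\tilde\sigma$ extends $\sigma_1$, and $N_1$ lies in the well-founded part of $M_1$. In particular $M_1$ is an $\omega$-model.

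**Step 2: trees and ranks.** Given a sequence $t=\langle(\Phi_n,z_n):n<\omega\rangle$, let $T_t$ consist of the $u\in N_1^{<\omega}$ such that $u$ realizes the set of formulas $\Phi_{|u|}$ in $N_1$, and $z_n\subseteq\{u(n)\}$ for all $n<|u|$. Say that $u$ *captures* $a$ if $a=u(n)(y)$ for some $n<|u|$ and $y\in H$.

Let $W_t$ be the least subset of $T_t$ closed under this rule:

> Put $u$ in $W_t$ if there is $a\in N_1$ such that every proper extension of $u$ in $T_t$ that captures $a$ is in $W_t$.

The *rank* of $u\in W_t$ is the stage at which it enters. Call $a$ a *witness* for $u$ if all those extensions have smaller rank. This definition can be carried out in $\mathrm{ZFC}^-$.

Inside $\bar M$, use the corresponding definitions over $\bar N$ to define a function $\bar b$. For $u\in\bar N$, let $\bar b(u)$ be the function on $\bar H\times\bar P$ whose value at $(\dot t,p)$ is the $\bar N$-least $a$ such that
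$$p\Vdash\text{“}u\in W_{\dot t}\text{ and }a\text{ is a witness for }u\text{”}.$$
The value is $\emptyset$ if there is no such $a$. By fullness, $\bar b$ maps $\bar N$ into $\bar N$. Put $b=\tilde\sigma(\bar b)$.

The embedding $\sigma_1:(\bar N,\bar b)\to(N_1,b)$ is elementary, and both structures satisfy $\mathrm{ZFC}^-$ by fullness. Coding the old predicate and the new function into one predicate gives structures of the form $L_\tau^{A'}$ with the same universes. The smaller one is full, since $\bar b\in\bar M$. So this embedding is a setting for $(P,\theta)$.

**Step 3: improving an embedding.**

*Claim.* Let $G\subseteq P$ be generic, and let $\sigma'\in V[G]$ embed $(\bar N,\bar b)$ elementarily into $(N_1,b)$ with $\sigma'(\bar H)=H$. For every $\bar s\in\bar N$ there is an elementary $\sigma'':\bar N\to N_1$ in $V[G]$ that agrees with $\sigma'$ on $\bar H\cup\{\bar s\}$ and satisfies
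$$\mathrm{Hull}^{N_1}(H\cup\operatorname{ran}\sigma'')=N_1.$$

To prove this, enumerate $\bar N$ as $\langle e_n:n<\omega\rangle\in V$ with $e_0=\bar s$. Let $\Phi_n$ be the type of $(e_0,\dots,e_{n-1})$ in $\bar N$. Let $z_n=\{\sigma'(e_n)\}$ if $e_n\in\bar H$, and $z_n=\emptyset$ otherwise. The resulting $t$ is an $\omega$-sequence of elements of $H$. Since $\theta$ is regular and $P\in H$, it has a name $\dot t\in H$. Branches through $T_t$ correspond to the elementary embeddings $\bar N\to N_1$ that agree with $\sigma'$ on $\bar H$.

Put $u_n=\langle\sigma'(e_m):m<n\rangle$. We show that $u_1\notin W_t$.

The filter $G$ is generic over $M_1$, and the $\omega$-model $M_1[G]$ computes $T_t$ correctly. Let $W^*$ and $\mathrm{rk}^*$ be its versions of $W_t$ and the rank function.

Every $u\in W_t$ belongs to $W^*$ and has $\mathrm{rk}^*(u)$ in the well-founded part. This follows by induction on the true rank. Take a true witness $a$ for $u$. The proper extensions capturing $a$ all have well-founded internal ranks. The internal strict supremum of those ranks is then well-founded, and it bounds $\mathrm{rk}^*(u)$.

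On the other hand, suppose $u_n\in W^*$. For a suitable $p\in G$, the element $a=b(u_n)(\dot t,p)$ is a witness for $u_n$ in $M_1[G]$. Since $u_n\in\operatorname{ran}\sigma'$, also $b(u_n)\in\operatorname{ran}\sigma'$. So some $u_m$ with $m>n$ captures $a$. Hence $u_m\in W^*$ and $\mathrm{rk}^*(u_m)<\mathrm{rk}^*(u_n)$. Repeating this shows that $\mathrm{rk}^*(u_n)$ is not in the well-founded part. Therefore $u_1\notin W_t$.

For any node outside $W_t$ and any $a\in N_1$, there is a proper extension outside $W_t$ that captures $a$. Starting at $u_1$, we can thus build a branch that captures each of the countably many elements of $\operatorname{ran}\sigma_1$. The corresponding $\sigma''$ proves the claim, because $H\cup\operatorname{ran}\sigma_1$ generates $N_1$.

**Step 4: conclusion.** A generic filter for the preimage of $P^\theta$ selects a copy $\bar x\in\bar H$ and a generic $\bar G\subseteq\bar P$. Let $\bar s$ include $\bar x$, $\bar H$ and all parameters that must be preserved.

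Apply $\infty$-subcompleteness to the setting of Step 2, obtaining a condition $p$ that forces the existence of a suitable $\sigma'$. The claim gives $\sigma''$, which agrees with $\sigma'$ on $\bar P\subseteq\bar H$ and on $\bar s$. Then $p$, taken in the copy $\sigma(\bar x)$, forces that $k\circ\sigma''$ meets all of Jensen's requirements.

For subproperness, use the copy containing the given condition and argue in the same way. ∎

## 4. A mixed support iteration

We combine revised countable support on subcomplete iterands with finite support on Cohen iterands. The induction follows the pattern of Jensen's iteration theorem [7]. Mixed supports go back to Mitchell; see, for example, [5].

### The iteration

Let $\kappa$ be supercompact with Laver function $\ell$. We build a chain $\langle\mathbb B_\alpha:\alpha\le\kappa\rangle$ of complete Boolean algebras, each a complete subalgebra of the later ones, with $\mathbb B_0=\{0,1\}$. Write $b{\restriction}\alpha$ for the least element of $\mathbb B_\alpha$ above $b$. This projection commutes with joins, and $(b\wedge a){\restriction}\alpha=(b{\restriction}\alpha)\wedge a$ for $a\in\mathbb B_\alpha$.

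Let $\mu_\beta$ be the maximum of $\aleph_0$ and the hereditary cardinality of $(\langle\mathbb B_\gamma\rangle_{\gamma\le\beta},\langle\dot Q_\gamma\rangle_{\gamma<\beta})$. Let $\mathbb B_{\beta+1}$ be the completion of $\mathbb B_\beta*\dot Q_\beta$, where the iterand depends on the finite part of $\beta$ modulo $3$:

- For residue $0$, use $\ell(\beta)$ if it names a subcomplete poset, and the trivial poset otherwise.
- For residue $1$, use $\mathrm{Col}(\omega_1,\mu_\beta)$, which is subcomplete.
- For residue $2$, add a Cohen real $c_\beta\in2^\omega$.

Let $E$ be the set of Cohen stages. Call $b$ *pure on* a set $I$ if $b{\restriction}(\beta+1)=b{\restriction}\beta$ for all $\beta\in E\cap I$. Purity is preserved by joins and projections. Purity on $[\gamma,\alpha)$ is also preserved by meets with elements of $\mathbb B_\gamma$.

At a limit $\lambda$, a *thread* is a sequence $t=\langle t_\beta:\beta<\lambda\rangle$ with $0\ne t_\beta\in\mathbb B_\beta$ and $t_\beta{\restriction}\gamma=t_\gamma$ for $\gamma<\beta$. It is *admissible* if it is eventually constant, or if for some $\gamma<\lambda$,
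$$t_\gamma\Vdash\mathrm{cf}(\lambda)=\omega\quad\text{and}\quad t_{\beta+1}=t_\beta\text{ for all }\beta\in E\cap[\gamma,\lambda).$$
Let $\mathbb B_\lambda$ be the completion of the admissible threads, ordered pointwise.

If $t$ is admissible and $0<b\le t_\beta$ in $\mathbb B_\beta$, then $\langle t_\delta\wedge b:\delta\ge\beta\rangle$ determines an admissible thread. It follows that the earlier algebras embed completely, that $t{\restriction}\beta=t_\beta$, and that $t=\bigwedge_\beta t_\beta$. Densely many elements of $\mathbb B_\lambda$ are pure on a final segment of $\lambda$.

Let $\mathbb T$ be the set of nonzero elements of $\mathbb B_\kappa$ that are pure on all of $\kappa$. Let $\mathbb C_\alpha$ be the finite support product of Cohen forcing over $E\cap\alpha$. For $a\in\mathbb C_\alpha$, let $[a]$ be the Boolean value of "$a(\beta)\subseteq c_\beta$ for all $\beta\in\operatorname{dom}a$". Induction on $|\operatorname{dom}a|$ gives
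$$(t\wedge[a]){\restriction}\gamma=(t{\restriction}\gamma)\wedge[a{\restriction}\gamma]\qquad(t\in\mathbb T).$$
In particular $t\wedge[a]\neq0$.

**Lemma 4.1.** *If $t\in\mathbb T\cap\mathbb B_\alpha$ and $0<r\le t$ in $\mathbb B_\alpha$, there are $t'\le t$ in $\mathbb T\cap\mathbb B_\alpha$ and $a\in\mathbb C_\alpha$ with $t'\wedge[a]\le r$.*

*Proof.* Induct on $\alpha$; the case $\alpha=0$ is trivial. Suppose $\alpha=\beta+1$ with $\beta\in E$. Then $t\in\mathbb B_\beta$. Shrink $r$ to the meet of some $s\in\mathbb B_\beta$ and a Cohen condition at $\beta$, and apply the induction hypothesis to $s\le t$.

Otherwise, shrink $r$ so that it is pure on some $[\beta,\alpha)$ with $\beta<\alpha$. Take $t_0,a$ for the pair $r{\restriction}\beta\le t{\restriction}\beta$, and put
$$t'=t_0\wedge\bigl(r\vee(t-r{\restriction}\beta)\bigr).$$
Then $t'{\restriction}\beta=t_0$, the element $t'$ is pure on $[\beta,\alpha)$, and $t'\wedge[a]\le r$. ∎

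Consequently $(t,a)\mapsto(t{\restriction}\gamma)\wedge[a]$ is a forcing projection from $\mathbb T\times\mathbb C_\gamma$ to $\mathbb B_\gamma\setminus\{0\}$.

### Positions and extensions

Fix a regular $\theta$ above the size of the iteration that is forced to verify subcompleteness of every non-Cohen iterand. Fix a regular $\tau>|H_\theta|$ and a bounded $A\subseteq\tau$ coding $H_\theta$. Put $N=L_\tau^A$. Collapsing a countable elementary submodel of $L_{\tau^+}[A]$ gives $\sigma_0:\bar N\to N$ with $\bar N$ countable, transitive and full. We may assume its range contains the iteration, $\theta$, and any prescribed element of $N$.

A *realization* is an elementary embedding $\bar N\to N$ that agrees with $\sigma_0$ on the preimages of the iteration and of $\theta$. For a realization $\sigma$ in a generic extension, put $c^\sigma=\langle c_{\sigma(\xi)}:\xi\in\bar E\rangle$.

Fix in $V$ an $\bar N$-generic filter $\bar T\subseteq\bar{\mathbb T}$. If $c$ is $V$-generic for $\bar{\mathbb C}_{\bar\gamma}$, then $\bar T\times c$ projects to an $\bar N$-generic filter $\bar G(c)\subseteq\bar{\mathbb B}_{\bar\gamma}$. This filter belongs to $V[c]$, and its restriction to $\bar{\mathbb B}_\xi$ is $\bar G(c{\restriction}\xi)$.

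A *position* is a tuple $(\bar\gamma,\gamma,b,\dot\sigma)$, where $0\ne b\in\mathbb B_\gamma$ and $\dot\sigma$ is a $\mathbb B_\gamma$-name, such that $b$ forces:

- $\sigma$ is a realization and $\sigma(\bar\gamma)=\gamma$;
- $c^\sigma{\restriction}\bar\gamma$ is $V$-generic for $\bar{\mathbb C}_{\bar\gamma}$;
- $\sigma[\bar G(c^\sigma{\restriction}\bar\gamma)]\subseteq G_\gamma$.

**Proposition 4.2.** *Let $(\bar\gamma,\gamma,b,\dot\sigma)$ be a position, and suppose $b\Vdash\sigma(\bar\alpha)=\alpha$, where $\gamma\le\alpha\le\kappa$. Let $F\subseteq\bar N$ be finite. Let $R$ be a finite set of ordinals $\le\bar\kappa$ that $\bar N$ regards as regular cardinals above $\bar\mu_{\bar\alpha}$. Then there is a position $(\bar\alpha,\alpha,r,\dot\pi)$ such that:*

(i) *$r{\restriction}\gamma=b$, and $r$ is pure on $[\gamma,\alpha)$.*

(ii) *$r$ forces that $\pi$ agrees with $\sigma$ on $F\cup R\cup\{\bar\gamma\}$, that $c^\pi{\restriction}\bar\gamma=c^\sigma{\restriction}\bar\gamma$, and that $\sup\pi[\nu]=\sup\sigma[\nu]$ for $\nu\in R$.*

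(iii) *If $0<q\le r$ in $\mathbb B_\alpha$ is pure on $[\gamma,\alpha)$, and $a\in\bar{\mathbb C}_{\bar\alpha}$ has domain disjoint from $\bar\gamma$, then some extension of $q$ forces $a\subseteq c^\pi$.*

*Proof.* Call such a position an *$(F,R)$-extension*. Extensions chosen below the members of a maximal antichain under $b$ can be mixed into one extension.

Successive extensions also compose, provided the earlier parameters are kept in $F$. To check (iii) across an intermediate stage $\beta$, first find $q_1\le q{\restriction}\beta$ in $\mathbb B_\beta$ forcing the part of $a$ below $\bar\beta$. Then $q\wedge q_1$ is pure on $[\beta,\alpha)$, so the second extension handles the rest.

We induct on $\alpha$. The case $\gamma=\alpha$ is trivial. At a successor we may assume, by composition, that $\alpha=\gamma+1$.

**Cohen step.** Take $r=b$ and $\pi=\sigma$. The real $c_\gamma$ is generic over $V[G_\gamma]$, so this is a position. A condition as in (iii) belongs to $\mathbb B_\gamma$, so (iii) holds.

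**Subcomplete step.** Work in $V[G_\gamma]$ with $b\in G_\gamma$. Lift $\sigma$ to $\bar N[\bar G]\to N[G_\gamma]$, where $\bar G=\bar G(c^\sigma{\restriction}\bar\gamma)$, keeping the old predicate in the language. Fullness is preserved by set forcing, so this is a setting for $(Q_\gamma,\theta)$, as in [4, §2.1].

Since $\bar\gamma\notin\bar E$, the filter $\bar G(c^\sigma{\restriction}(\bar\gamma+1))$ already lies in $V[G_\gamma]$. It determines an $\bar N[\bar G]$-generic filter on the next iterand. Apply subcompleteness to that filter, preserving $\bar G$, the iteration, $\bar\gamma$ and the members of $F\cup R$. We get a condition $q\in Q_\gamma$ and a name for an embedding $\sigma'$. Put $r=(b,\dot q)$ and $\pi=\sigma'{\restriction}\bar N$.

The embedding $\sigma'$ fixes the reals of $\bar N[\bar G]$. Hence $c^\pi{\restriction}\bar\gamma=c^\sigma{\restriction}\bar\gamma$. For $\nu\in R$, the cardinal $\sigma(\nu)$ is regular in $V[G_\gamma]$ and exceeds $\delta(Q_\gamma)$. So adding $\delta(Q_\gamma)$ to the generators of either hull does not change its supremum below $\sigma(\nu)$. The hull condition therefore gives $\sup\pi[\nu]=\sup\sigma[\nu]$. Clause (iii) is vacuous.

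**Limit step.** The collapses ensure that one of two cases holds.

*Case 1: $\alpha$ is regular and $\mu_\beta<\alpha$ for all $\beta<\alpha$.* Put $R'=R\cup\{\bar\alpha\}$.

*Case 2: some earlier stage forces $\mathrm{cf}(\alpha)\le\omega_1$.* The least such stage $\ge\gamma$ is definable from $\gamma$ and $\alpha$. By composition we may assume it is $\gamma$. Put $R'=R$.

Let $R^+=R\cup\{\bar\alpha\}$. Any realization $\sigma'$ reached by finitely many extensions that use $R'$ and preserve $\bar\gamma,\bar\alpha$ satisfies
$$\sup\sigma'[\nu]=\sup\sigma[\nu]\qquad(\nu\in R^+).\tag{2}$$
Only $\nu=\bar\alpha$ in Case 2 needs an argument. Both embeddings lift to the same model $\bar N[\bar G(c^\sigma{\restriction}\bar\gamma)]$. They fix its countable ordinals, and they agree on its least cofinal map from its $\omega_1$ into $\bar\alpha$. So they agree on a cofinal subset of $\bar\alpha$.

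By mixing, assume that $b$ decides $\lambda=\sup\sigma[\bar\alpha]$. Then $\gamma<\lambda\le\alpha$ and $b\Vdash\mathrm{cf}(\lambda)=\omega$.

*A tree of positions.* Enumerate $\bar N$ as $\langle e_n\rangle$. For each $\nu\in R^+$, fix an increasing cofinal sequence $\langle\nu_n\rangle$ in $\nu$. We build a tree of height $\omega$ whose nodes are positions $x=(\bar\gamma_x,\gamma_x,b_x,\dot\sigma_x)$ and whose root is the given position.

For $x$ on level $n$, we require ordinals $\xi_{x,\nu}<\nu$ and $\gamma'_x$ such that $\xi_{x,\bar\alpha}>\max(\bar\gamma_x,\bar\alpha_n)$ and
$$b_x\Vdash\ \sigma_x(\xi_{x,\bar\alpha})=\gamma'_x\ \text{ and }\ \sigma_x(\xi_{x,\nu})\ge\sigma(\nu_n)\text{ for all }\nu\in R^+.$$
By (2), this requirement holds densely, and $\gamma'_x<\lambda$. Mixing lets us assume it at the root.

Let $F_x$ consist of the elements of $F\cup R^+$, the elements $e_n,\bar\gamma_x,\xi_{x,\nu}$, and the elements of $F_y$ for all predecessors $y$ of $x$. By induction, choose an $(F_x,R')$-extension $(\xi_{x,\bar\alpha},\gamma'_x,r_x,\dot\pi_x)$ of $x$. The children of $x$ are obtained by replacing $r_x$ with the members of a maximal antichain below $r_x$ in $\mathbb B_{\gamma'_x}$ that meet the requirement for level $n+1$.

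*The condition.* Let $s^x_m$ be the join of the $b_y$ for $y$ on level $m$ above or equal to $x$. Then $s^x_m{\restriction}\gamma_x=b_x$, and $s^x_m$ is pure on $[\gamma_x,\lambda)$. This follows by induction on the distance from $x$ to level $m$. In the inductive step, $s^x_m$ is a join of elements pure on $[\gamma'_x,\lambda)$, and its projection to $\gamma'_x$ is $r_x$.

Write $s_m$ for the value at the root. The sequence $\langle s_m\rangle$ decreases. For $\gamma\le\beta<\lambda$ put
$$t_\beta=\bigwedge_m(s_m{\restriction}\beta).$$
Let $d_n=b\wedge[\![\sigma(\bar\alpha_n)>\beta]\!]\in\mathbb B_\gamma$. These elements have join $b$. If $y$ is on a level above $n$ and $b_y\wedge d_n\ne0$, then $\gamma_y>\beta$, so $r_y{\restriction}\beta=b_y{\restriction}\beta$. Consequently
$$d_n\wedge t_\beta=d_n\wedge(s_m{\restriction}\beta)\qquad(m>n),$$
and the same holds with $\beta$ replaced by any ordinal in $[\gamma,\beta]$.

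Thus the $t_\beta$ cohere and determine a thread $r$ of length $\lambda$. It satisfies $r{\restriction}\gamma=b$ and is pure on $[\gamma,\lambda)$. So it is admissible, and as an element of $\mathbb B_\lambda\subseteq\mathbb B_\alpha$ it satisfies (i).

For $x$ on level $n$, we have $r\wedge b_x\le(s_{n+1}{\restriction}\gamma'_x)\wedge b_x=r_x$. Hence $r$ forces that there is a unique branch $\langle x_n\rangle$ with every $b_{x_n}\in G_\lambda$. Let $\pi$ be the pointwise eventual value of the $\sigma_{x_n}$. It is a realization in $V[G_\lambda]$.

Clause (ii) holds. For the suprema, (2) gives one inequality, and the preserved ordinals $\xi_{x,\nu}$ give the other. Also $c^\pi{\restriction}\bar\gamma_{x_n}=c^{\sigma_{x_n}}{\restriction}\bar\gamma_{x_n}$ for every $n$.

*The Cohen coordinates.* We prove the following for each node $x$.

$(*_x)$ If $0<q\le r\wedge b_x$ in $\mathbb B_\lambda$ is pure on $[\gamma_x,\lambda)$, and $a\in\bar{\mathbb C}_{\bar\alpha}$ has domain disjoint from $\bar\gamma_x$, then some extension of $q$ forces $a\subseteq c^\pi$.

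Apply (iii) for $r_x$ to $q{\restriction}\gamma'_x$. This gives $q_1\le q{\restriction}\gamma'_x$ in $\mathbb B_{\gamma'_x}$ that forces the part of $a$ below $\xi_{x,\bar\alpha}$. Shrink $q_1$ below $b_y$ for some child $y$ of $x$. Then $q\wedge q_1$ is nonzero and pure on $[\gamma_y,\lambda)$, so we can repeat at $y$. Finitely many repetitions exhaust $\operatorname{dom}a$, proving $(*_x)$. Applied at the root to $q{\restriction}\lambda$, it gives (iii).

Next, $r$ forces $c^\pi{\restriction}\bar\alpha$ to be $V$-generic. Let $D\in V$ be dense in $\bar{\mathbb C}_{\bar\alpha}$, and let $0<q\le r$ in $\mathbb B_\lambda$. Shrink $q$ so that it is pure on some $[\beta,\lambda)$. Choose $x$ with $\gamma_x\ge\beta$ and $q\wedge b_x\ne0$. Since $x$ is a position, some $q_1\le(q\wedge b_x){\restriction}\gamma_x$ in $\mathbb B_{\gamma_x}$ forces $a{\restriction}\bar\gamma_x\subseteq c^{\sigma_x}$ for some $a\in D$. Now apply $(*_x)$ to $q\wedge q_1$ and the rest of $a$.

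*The generic filter.* Put $\bar G=\bar G(c^\pi{\restriction}\bar\alpha)$. It remains to show $\pi[\bar G]\subseteq G_\alpha$. This is clear for elements of $\bar G$ lying in some $\bar{\mathbb B}_\xi$ with $\xi<\bar\alpha$. By genericity, it then suffices to consider a thread $\bar t\in\bar G$ with some $\bar t_\xi$ forcing $\mathrm{cf}(\bar\alpha)=\omega$.

Lifting $\pi$ to $\bar N[\bar G\cap\bar{\mathbb B}_\xi]$ shows that $\pi[\bar\alpha]$ is cofinal in $\alpha$. So cofinally many coordinates of the thread $\pi(\bar t)$ belong to $G_\alpha$, and hence all of them do. A thread is the meet of its coordinates, so $\pi(\bar t)\in G_\alpha$. ∎

### The final model

**Corollary 4.3.** *Let $G\subseteq\mathbb B_\kappa$ be generic. Every real of $V[G]$ lies in an extension of $V$ by one Cohen real. Moreover, $V[G]$ satisfies $\infty$-SCFA and $\mathfrak d=2^{\aleph_0}=\aleph_2=\kappa$.*

*Proof.* Let $p$ be a condition and $\dot z$ a name for a real. By Lemma 4.1, choose $t\in\mathbb T$ and $a$ with $t\wedge[a]\le p$. Choose $\sigma_0$ with $t,\dot z$ in its range, and choose $\bar T$ containing $\bar t$.

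Extend the position $(0,0,1,\check\sigma_0)$ to $\kappa$, preserving the preimages of $t$ and $\dot z$. The resulting $r$ belongs to $\mathbb T$ and lies below $t$. Thus $0<r\wedge[a]\le p$. This condition forces that $\pi$ lifts to $\bar N[\bar G(c^\pi)]$, and hence that $z\in V[c^\pi]$. The poset $\bar{\mathbb C}_{\bar\kappa}$ is countable and atomless, so $V[c^\pi]$ is a Cohen extension. In particular $\omega_1$ is preserved.

At every inaccessible $\alpha\le\kappa$ closed under $\beta\mapsto\mu_\beta$, we took a direct limit. So $\mathbb B_\kappa$ is $\kappa$-c.c. by Baumgartner's chain condition theorem (see [4, §2.2]). The collapses make $\kappa=\omega_2$. Any $\aleph_1$ reals appear at a bounded stage, and Cohen reals are added cofinally. Hence $\mathfrak d=2^{\aleph_0}=\kappa$.

Now let $p\in G$ force that a regular $\chi>\kappa$ verifies the $\infty$-subcompleteness of $\dot P$. Let $\dot Q$ name $\dot P^\chi$ below $p$, and the trivial poset elsewhere. Take a supercompactness embedding $j:V\to M$ with $j(\ell)(\kappa)=\dot Q$ and $M$ closed under sequences of length $|H_\chi|$.

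For any generic $G\ni p$, the models $M[G]$ and $V[G]$ have the same $H_\chi$. Each $P$-extension of $M[G]$ is closed under countable sequences in the corresponding extension of $V[G]$. So $\chi$ also verifies $\infty$-subcompleteness of $P$ in $M[G]$. By Theorem 3.1 applied in $M[G]$, the image iteration uses $\dot Q$ at stage $\kappa$.

In a further extension, lift $j$ to $V[G]\to M[G^*]$, where $G^*$ extends $G$. The model $M[G^*]$ contains a $V[G]$-generic filter $K\subseteq P$, as well as $j{\restriction}P$. Given dense sets $\langle D_i:i<\omega_1\rangle\in V[G]$, the filter generated by $j[K]$ meets each $j(D_i)$. Elementarity gives $\mathrm{FA}(P)$ in $V[G]$. ∎

## 5. Namba forcing and Luzin sets

A *Luzin set* is an uncountable subset of $\omega^\omega$ whose intersection with every meager set is countable. Judah and Shelah [8] proved that Miller forcing destroys Luzin sets. We prove an analogue for Namba forcing by a Rubin–Shelah style rank argument; compare [6, 11, 15].

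**Theorem 5.1.** *If $\mathfrak d=\aleph_2$ and there is a Luzin set, then $\mathrm{BFA}(\mathrm{Nm})$ fails.*

*Proof.* Let $\{u_i:i<\omega_1\}$ be a Luzin set, enumerated without repetition. Using $\mathfrak d=\aleph_2$, choose nondecreasing $r_\alpha\in\omega^\omega$ for $\alpha<\omega_2$ such that no function eventually dominates $\aleph_2$ of them. For $s\in\omega_2^\omega$ put
$$m_s(k)=\max_{n\le k}r_{s(n)}(k).$$
We show that the generic branch $s$ satisfies $u_i\le^*m_s$ for unboundedly many $i<\omega_1$. The existence of a real with this property is $\Sigma_1$ in $\langle u_i\rangle$. It is false in $V$, since bounded sets are meager. So this will prove the theorem.

Fix a normal tree $T$ with first splitting node $t_0$, and fix $j<\omega_1$. If $t$ is splitting and $t^\frown\alpha\in T$, write $t*\alpha$ for the first splitting node extending $t^\frown\alpha$.

For each splitting $t$ there is $k_t\ge|t|$ such that, for every $l$, there are $\aleph_2$ successors $\alpha$ of $t$ with $r_\alpha(k_t)\ge l$. Otherwise one function would eventually dominate $\aleph_2$ of the $r_\alpha$. For each $l$, choose an integer $k(t,l)$ and a set $A_{t,l}$ of $\aleph_2$ successors of $t$ such that
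$$r_\alpha(k_t)\ge l\quad\text{and}\quad k_{t*\alpha}=k(t,l)\qquad(\alpha\in A_{t,l}).$$
Say that $u$ *fits* $(t,l)$ if $u(k)\le l$ for all $k<k(t,l)$. The set $O_t$ of reals that fit $(t,l)$ for some $l$ is dense and open.

For a real $u$, define a set $W_u$ of splitting nodes inductively, with ranks. A node $t$ enters $W_u$ once, for every $l$ such that $u$ fits $(t,l)$, all but at most $\aleph_1$ of the nodes $t*\alpha$ with $\alpha\in A_{t,l}$ have entered.

Suppose $t_0\in W_{u_i}$ for every $i\ge j$. For each $(t,l)$, choose $\alpha(t,l)\in A_{t,l}$ outside the exceptional sets for all these $i$. Thus, whenever $i\ge j$, $t\in W_{u_i}$ and $u_i$ fits $(t,l)$, the node $t*\alpha(t,l)$ has smaller rank in $W_{u_i}$.

Let $K$ be the closure of $\{t_0\}$ under the maps $t\mapsto t*\alpha(t,l)$. It is countable, so some $u_i$ with $i\ge j$ belongs to $\bigcap_{t\in K}O_t$. This gives an infinite descending sequence of ranks, a contradiction.

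So fix $i\ge j$ with $t_0\notin W_{u_i}$. Build $S\le T$ recursively. At a splitting node $t\notin W_{u_i}$, choose $l$ such that $u_i$ fits $(t,l)$ and $\aleph_2$ many $\alpha\in A_{t,l}$ have $t*\alpha\notin W_{u_i}$. Keep just those successors.

Let $s$ be a branch through $S$ in any extension, with successive splitting nodes $t_0,t_1,\dots$. If $k_{t_n}\le k<k_{t_{n+1}}$ and $l$ was chosen at $t_n$, then
$$u_i(k)\le l\le r_{s(|t_n|)}(k)\le m_s(k).$$
Since $k_{t_n}\to\infty$, the tree $S$ forces $u_i\le^*m_s$. ∎

*Proof of Theorem C.* Use the model of Corollary 4.3. By CH, there is a Luzin set $L$ in $V$. Every closed nowhere dense set of $V[G]$ is coded in a Cohen extension of $V$. If such a set met $L$ uncountably, a single Cohen condition would force it to contain an uncountable $L'\subseteq L$ from $V$. This is impossible, because $L'$ is somewhere dense. So $L$ remains Luzin, and Theorem 5.1 applies. ∎

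## 6. The size of the continuum

The following observation limits the methods that could solve Problem 3 positively. It adapts the coding of Foreman, Magidor and Shelah [1], as used in [2, 10, 13].

**Proposition 6.1.** *Let $W$ be a set-generic extension of a model $V$ of GCH. If $W\models\mathrm{SCFA}+2^{\aleph_1}>\aleph_2$, then some regular cardinal of $V$ above $\omega_2^W$ has cofinality $\omega_1$ in $W$.*

*Proof.* Take a regular $\nu$ above the size of the forcing and above $(2^{\aleph_0})^W$. Choose $A\subseteq\nu$ in $V$ such that both $A$ and its complement contain stationarily many points of cofinality $\omega$. This remains true in $W$.

Work in $W$. Fix a partition $\langle D_i:i<\omega_1\rangle$ of $\omega_1$ into stationary sets. For each $\gamma<\nu$ of cofinality $\omega_1$, fix a normal cofinal map $h_\gamma:\omega_1\to\gamma$.

Let $x\subseteq\omega_1$. By [7, §4, Lemma 7.1], which is valid for regular $\nu>2^{\aleph_0}$, SCFA gives a normal $f:\omega_1\to\nu$ that maps $D_i$ into $A$ for $i\in x$, and into $\nu\setminus A$ for $i\notin x$. Put $\alpha=\sup\operatorname{ran}f$ and $\gamma=\mathrm{cf}^V(\alpha)$. Choose a normal cofinal $g:\gamma\to\alpha$ in $V$, and let $B=g^{-1}[A]\in V$. Then $\mathrm{cf}^W(\gamma)=\omega_1$, and $g\circ h_\gamma$ agrees with $f$ on a club. Hence
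$$x=\{i: D_i\cap h_\gamma^{-1}[B]\text{ is stationary}\}.$$
So $(\gamma,B)$ determines $x$. If every such $\gamma$ were below $\omega_2^W$, GCH in $V$ would leave at most $\aleph_2$ possible pairs. ∎
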